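\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}{Question}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\hchi}{\hat{\chi}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{Asymptotics of the Clique Chromatic Number \\ of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

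\begin{abstract}
We determine the clique chromatic number of the binomial random graph $\Gnp$ up to a factor $1+o(1)$, for every edge-probability with $n^{-1}\ll p\le 1-\Omega(1)$.
In particular we settle a problem of Fernandez and Warnke about $p$ near $n^{-1/3}$, where even the order of magnitude was unknown: it drops there from $(\log n)/p$ to $(\log\log n)/p$.

Both our upper and our lower bound need a Poisson approximation for the probability that given vertex sets contain no maximal clique, and Janson's inequality loses a logarithm in the exponent of this probability.
We recover the logarithm by extending an argument of Bohman, Warnke and Zhu from isolated vertices to arbitrary set systems.
\end{abstract}

\section{Introduction}
The theorems of Bollob\'as~\cite{B1988} and {\L}uczak~\cite{L1991} on the chromatic number of the binomial random graph $\Gnp$ confirm a simple prediction: an optimal coloring uses classes that are about as large as the first moment permits.
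This prediction is easy to make because independence of a vertex set depends only on the pairs inside it.
For coloring problems in which the rest of the graph also matters, already the first moment can be hard to compute, and several kinds of color classes can compete.
In this paper we prove an analogue of the Bollob\'as--{\L}uczak theorem for a well-studied problem of this type.

The \emph{clique chromatic number} $\chi_c(G)$ is the least number of colors in a vertex coloring of $G$ in which no inclusion-maximal clique with at least two vertices is monochromatic; see~\cite{DSSW,BGGPS,JMRS} for background.
Its study in $\Gnp$ was begun by McDiarmid, Mitsche and Pra{\l}at~\cite{MMP}, who found its order of magnitude for $n^{-1}\ll p\le n^{-1/2-\eps}$ and for $n^{-1/2+\eps}\le p\le n^{-2/5-\eps}$.
Lichev, Mitsche and Warnke~\cite{LMW} explained the jump near $n^{-1/2}$, and determined $\chi_c(\Gnp)$ up to logarithmic factors in general.
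For constant $p$, the order $\log n$ is due to Alon and Krivelevich~\cite{AK}, and the leading constant for $p\ge 1/2$ to Demidovich and Zhukovskii~\cite{DZ}.
The strongest results in between are those of Fernandez and Warnke~\cite{FW}.
They showed that the order is $(\log n)/p$ for $n^{-2/5+\eps}\ll p\ll n^{-1/3}$ and for $n^{-1/3+\eps}\ll p\ll 1$.
They also found the asymptotics for $(\log n)^{\omega(1)}n^{-2/5}\le p\ll n^{-1/3}$ and for $n^{-o(1)}\le p\ll 1$, and they posed the behavior around $p=n^{-1/3}$ as an open problem.
These results leave the leading constant undetermined for $p=n^{-\rho}$ with any $\rho\in(0,1/3]\cup[2/5,1/2]$.

Our main result is a single asymptotic formula that covers all of these ranges.
Set
\begin{equation}\label{def:phi}
\pi_j:=p^{\binom j2}e^{-np^j}
\qquad\text{and}\qquad
\varphi(m):=\sum_{j\ge2}\frac{m^j}{j!}\,\pi_j ,
\end{equation}
so that $\varphi(m)$ approximates the expected number of maximal cliques of $\Gnp$ inside a given set of $m$ vertices.
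Since $\varphi(m)/m$ increases from zero, there is a unique $\alpha=\alpha(n,p)\in(0,n)$ with
\begin{equation}\label{def:alpha}
\varphi(\alpha)=\alpha\log(n/\alpha).
\end{equation}
We write whp for `with probability tending to one as $n\to\infty$'.

\begin{theorem}[Asymptotics of the clique chromatic number]\label{thm:main}
Fix $p_0<1$. If $p=p(n)$ satisfies $n^{-1}\ll p\le p_0$, then whp
\[
\chi_c(\Gnp)=(1+o(1))\,\hchi,
\qquad\text{where}\qquad
\hchi:=\min_{s\in[0,\infty)}\Bigl\{s+\frac{n(1-p)^s}{\alpha}\Bigr\}.
\]
\end{theorem}
\noindent
The formula describes a near-optimal coloring: use the neighborhoods of $s$ vertices as color classes, and split the remaining vertices into classes of size roughly $\alpha$.
Evaluating it shows that the coefficient of $(\log n)/p$ is a sawtooth function of the exponent of $p$, with a jump at every $p=n^{-1/j}$ with $j\ge3$.

\begin{corollary}[Explicit values]\label{cor:explicit}
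In each of the following cases the stated estimate holds whp.
\begin{enumerate}[(a)]
\item If $n^{-1}\ll p=O(n^{-1/2})$, then $\chi_c(\Gnp)=(1+o(1))\,e^{-np^2}np/(2\log(np))$.
\item If $\sqrt{(\log n)/n}\le p\le n^{-2/5}$, then $\chi_c(\Gnp)=(1+o(1))\,np^{3/2}/\sqrt{6\log(np^{3/2})}$.
\item If $p=n^{-\rho+o(1)}$ for a fixed $\rho\in(0,2/5)$ with $1/\rho\notin\mathbb Z$, then
\[
\chi_c(\Gnp)=\Bigl(1-\rho-\frac{\rho}{2}\Bigl\lceil\frac1\rho\Bigr\rceil+o(1)\Bigr)\frac{\log n}{p}.
\]
\item If $np^j=\lambda\log n$ for a fixed integer $j\ge3$ and a fixed $\lambda>0$, then
\[
\chi_c(\Gnp)=\Bigl(\frac12-\frac1j-\min\Bigl\{\frac{\lambda}{j-1},\frac1{2j}\Bigr\}+o(1)\Bigr)\frac{\log n}{p}.
\]
\item If $np^3=\lambda\log n$ for a fixed $\lambda>1/3$, then $\chi_c(\Gnp)=(\frac23+o(1))(\log\log n)/p$.
\end{enumerate}
\end{corollary}

The main tool in the proof of Theorem~\ref{thm:main} comes from the work of Bohman, Warnke and Zhu~\cite{BWZ} on the domination number.
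They modified the proof of Janson's inequality so that it benefits from the weakness of the dependencies between isolated vertices of a random bipartite graph.
We turn their argument into a general inequality and use it twice: in a union bound that describes all large color classes, and in a second moment calculation that produces colorings.
Two parts of Theorem~\ref{thm:main} are quoted from earlier work, namely the upper bound for $p\le n^{-0.6}$ from~\cite{L1991} and the range $n^{-o(1)}\le p\ll1$ from~\cite{FW}.

\subsection{Organization of the paper}
Section~\ref{sec:barrier} explains informally where Janson's inequality falls short, and Section~\ref{sec:key} proves the inequality that replaces it.
Section~\ref{sec:sparse}, the core of the paper, proves Theorem~\ref{thm:main} for $p\le n^{-\Omega(1)}$.
Larger $p$ are treated in Section~\ref{sec:dense}, and Section~\ref{sec:conclusion} lists some open questions.
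Routine estimates, including the deduction of Corollary~\ref{cor:explicit}, are in the appendix.

\subsection{Poisson approximation difficulty for maximal cliques}\label{sec:barrier}
Call a vertex set \emph{admissible} if it contains no maximal clique of the graph with at least two vertices.
Subsets of admissible sets are admissible, and $\chi_c$ is the least number of admissible sets that cover the graph.
If $W$ is admissible, then every clique $K\subseteq W$ with $|K|\ge2$ has a common neighbor outside $W$, since otherwise $K$ would extend to a maximal clique inside $W$.

Suppose for this discussion that a single clique size $k$ dominates $\varphi(\alpha)$.
Fix a set $W$ of size about $\alpha$, and let $X$ count the $k$-cliques in $W$ with no common neighbor outside $W$.
To balance the number of choices for $W$, we would like to know that
\begin{equation}\label{eq:goal}
\Pr(X=0)=e^{-(1+o(1))\E X},\qquad\text{where}\quad \E X\approx\alpha\log(n/\alpha).
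\end{equation}
Two $k$-sets that share just one vertex already give dependent events, because both events involve the edges from that vertex to the outside.
Such pairs form a proportion $\Theta(1/\alpha)$ of all pairs, so Janson's inequality gives nothing better than $e^{-O(\alpha)}$.
Earlier papers~\cite{MMP,LMW,FW} therefore expose the outside edges first, and use degree counting to find many $k$-sets without a common neighbor.
This becomes delicate when $np^k$ is of order $\log n$, since only a polynomially small fraction of the $k$-sets then qualifies.

For two $k$-sets sharing one vertex, however, the events are correlated only by a factor of about $\exp(np^{2k-1})=1+o(1)$.
This is the kind of mild dependence exploited in~\cite{BWZ}.
There is one real obstruction: with probability $p^{|W|}$ a given outside vertex is adjacent to all of $W$, which forces $X=0$ and can make~\eqref{eq:goal} false.
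We shall prove that~\eqref{eq:goal} does hold once the few vertices with very many neighbors in $W$ are set aside.
These vertices account for the term $s$ in Theorem~\ref{thm:main}.

\section{Key ingredient: Poisson approximation under mild dependence}\label{sec:key}
Let $\Xi$ be a random subset of a finite set $\Omega$, whose elements are included independently with arbitrary positive probabilities.
Given finitely many sets $A_i\subseteq\Omega$, put
\[
I_i:=\indic{A_i\subseteq\Xi},\qquad X:=\sum_iI_i,\qquad \mu:=\E X.
\]
Let $\Delta$ be the sum of $\E(I_iI_j)$ over ordered pairs $i\ne j$ with $A_i\cap A_j\neq\emptyset$.
Janson's inequality (see~\cite{J1990} and~\cite[Theorem~2.18]{JLR}) states that
\begin{equation}\label{eq:Janson}
\Pr(X=0)\le\min\bigl\{e^{-\mu+\Delta/2},\ e^{-\mu^2/(\mu+\Delta)}\bigr\}.
\end{equation}
In the following variant a pair $i,j$ is charged only when one of its shared elements is missing from $\Xi$.

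\begin{theorem}\label{thm:Poisson}
For $T>0$ define
\[
D_i:=\sum_{j\ne i}\Pr(I_j=1\mid I_i=1)\,\indic{A_i\cap A_j\not\subseteq\Xi}
\qquad\text{and}\qquad
\Delta_T:=\frac1T\sum_i\E I_i\cdot\log\E e^{TD_i}.
\]
Then $\Pr(X=0)\le\exp\{-(1-e^{-T})\mu+\Delta_T\}$.
\end{theorem}
\noindent
We always have $\Delta_T\le\Delta$, and $\Delta_T$ tends to $\sum_{i\ne j}\operatorname{Cov}(I_i,I_j)$ as $T\to0$.

The proof follows the plan of~\cite[Section~2]{BWZ}.
For each $i$ we remove the coordinates that determine $I_i$, condition on them, and apply a correlation inequality to the other coordinates.
In~\cite{BWZ} the resulting correction term is a sum of independent variables, thanks to the bipartite structure.
We have no such independence, so we apply the correlation inequality to a different pair of functions, after which only the conditional mean of the correction term is needed.

\begin{proof}[Proof of Theorem~\ref{thm:Poisson}]
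Let $\Phi(\theta):=\E e^{-\theta X}$ for $0\le\theta\le T$. Fix $i$ and put
\[
X_i:=\sum_{j\ne i}\indic{A_j\setminus A_i\subseteq\Xi},
\qquad
Y_i:=\sum_{j\ne i}\indic{A_j\setminus A_i\subseteq\Xi}\indic{A_i\cap A_j\not\subseteq\Xi}.
\]
Then $X_i=(X-I_i)+Y_i$. The variable $X_i$ is independent of $\Xi_i:=\Xi\cap A_i$, and $X=1+X_i$ whenever $I_i=1$. Hence
\begin{equation}\label{eq:numerator}
\E(I_ie^{-\theta X})=\E I_i\cdot e^{-\theta}\,\E e^{-\theta X_i}.
\end{equation}
Given $\Xi_i$, both $X-I_i$ and $Y_i$ are increasing functions of $\Xi\setminus A_i$, and $\E(Y_i\mid\Xi_i)=D_i$.
The inequalities of Harris~\cite{Harris} and Jensen therefore give
\[
\E e^{-\theta X_i}=\E(e^{-\theta X_i}\mid\Xi_i)
\ge\E(e^{-\theta(X-I_i)}\mid\Xi_i)\,\E(e^{-\theta Y_i}\mid\Xi_i)
\ge\E(e^{-\theta X}\mid\Xi_i)\,e^{-\theta D_i}.
\]
Multiplying by $e^{\theta D_i}$ and taking expectations, we obtain
\begin{equation}\label{eq:denominator}
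\Phi(\theta)\le\E e^{-\theta X_i}\cdot\E e^{\theta D_i}.
\end{equation}
We have $1/y\ge1-\log y$ for $y>0$, and $\log\E e^{\theta D_i}\le(\theta/T)\log\E e^{TD_i}$ by Jensen's inequality.
So~\eqref{eq:numerator} and~\eqref{eq:denominator} imply
\[
-\frac{\Phi'(\theta)}{\Phi(\theta)}=\sum_i\frac{\E(I_ie^{-\theta X})}{\Phi(\theta)}
\ge e^{-\theta}\sum_i\frac{\E I_i}{\E e^{\theta D_i}}\ge e^{-\theta}(\mu-\theta\Delta_T).
\]
Integrating over $[0,T]$ completes the proof, because $\Pr(X=0)\le\Phi(T)$ and $\int_0^T\theta e^{-\theta}\,\mathrm d\theta\le1$.
\end{proof}

\section{Sparse asymptotics: Proof of Theorem~\ref{thm:main} for $p\le n^{-c}$}\label{sec:sparse}
Throughout this section we fix $c>0$ and $\eps\in(0,1/10)$, and assume that $n^{-1}\ll p\le n^{-c}$ with $n$ large.
Implicit constants may depend on $c$ and $\eps$, and $\tO$ hides a factor $(\log n)^{O(1)}$.
We write $V$ for the vertex set, $\Gamma(v)$ for the neighborhood of $v$, and $\Gamma(H):=\bigcup_{v\in H}\Gamma(v)$.
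Define
\begin{gather*}
k:=\min\{j\ge2:\ np^j\le\log^2n\},\qquad L:=\log(n/\alpha),\qquad x:=np/\alpha,\\
\omega:=e^{\sqrt{\log n}},\qquad \ell:=\alpha/\log^3n,\qquad h:=\lceil\log^6n\rceil .
\end{gather*}
Thus $k=O(1)$ and $np^{k+1}=\tO(p)$, while $\omega=n^{o(1)}$ exceeds every fixed power of $\log n$.
Let $f(y):=y$ for $y\le1$ and $f(y):=1+\log y$ for $y\ge1$.
With $q:=-\log(1-p)$, calculus shows that
\begin{equation}\label{eq:hchi}
\hchi=\frac{f(nq/\alpha)}{q}=(1+o(1))\frac{f(x)}{p},
\end{equation}
where the first identity is valid for all $p$.
Only cliques of size $k$ or $k+1$ will matter, so we put
\[
\psi(m):=\frac{m^k}{k!}\pi_k+\frac{m^{k+1}}{(k+1)!}\pi_{k+1}.
\]
We often use that $y^2\psi(m)\le y^k\psi(m)\le\psi(ym)\le y^{k+1}\psi(m)$ for $y\ge1$.

Given a set $U$, we call a vertex outside $U$ \emph{light} if it has at most $\ell$ neighbors in $U$, and \emph{heavy} otherwise.
The next two lemmas are routine, and are proved in the appendix.

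\begin{lemma}[Properties of $\alpha$]\label{lem:alpha}
We have
\[
1/p\le\alpha\le p^{-(k+1)/2}\log n,\qquad 1\ll L\le\log n,\qquad (1-o(1))\alpha L\le\psi(\alpha)\le\alpha L.
\]
If $p\le n^{-0.6}$, then $\alpha=(2+o(1))\log(np)/p$. If $p\ge n^{-0.6}$, then $L=\Theta(\log n)$.
\end{lemma}

\begin{lemma}[Typical properties]\label{lem:typical}
Whp $\Gnp$ has the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item For $1\le j\le k$, any $j$ vertices have at most $2np^j+\log^2n$ common neighbors.
\item For every set $S$ with $|S|\le\hchi$, we have $|V\setminus\Gamma(S)|\ge(1-\eps)n(1-p)^{|S|}$.
\item Every set of at most $\alpha\log n$ vertices has fewer than $h$ heavy vertices.
\end{enumerate}
\end{lemma}

The \emph{weight} of a family $\cK$ of sets of size $k$ or $k+1$ is $w(\cK):=\sum_{K\in\cK}\pi_{|K|}$.
Theorem~\ref{thm:Poisson} enters through the following form of~\eqref{eq:goal}.
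We shall apply it to a single set for the lower bound, and to the classes of two colorings for the upper bound.

\begin{lemma}[Main technical result]\label{lem:Poisson}
Let $U$ and $V_0$ be disjoint vertex sets with $|U|p\le\alpha/\omega$ and $|U|p^k\le1/\omega$.
Let $\cW$ be a nonempty collection of subsets of $U$ with sizes in $[\alpha/\log n,\alpha\log n]$, such that no vertex lies in more than two of them.
Let $\cK$ be a family of sets of size $k$ or $k+1$, each contained in a member of $\cW$. Then
\[
\Pr\bigl(\text{every clique in $\cK$ has a light common neighbor in $V_0$}\bigr)\le\exp\bigl\{-w(\cK)+\tO(|U|/\omega)\bigr\}.
\]
\end{lemma}
\noindent
Its first consequence is that a large admissible set lies almost entirely in one neighborhood.

\begin{lemma}[Structure of admissible sets]\label{lem:structure}
Whp every admissible set $W$ satisfies the following.
\begin{enumerate}[(i)]
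\item If $x\le\omega$ and $|W|\ge(1+\eps)\alpha$, then $|W\setminus\Gamma(v)|\le\eps\alpha$ for some $v\in V$.
\item If $x>\omega$, then $|W\setminus\Gamma(v)|=\tO(\alpha)$ for some $v\in V$.
\end{enumerate}
\end{lemma}

The lower bound in Theorem~\ref{thm:main} now follows by considering all color classes at once, as in~\cite{AK,FW}.
Assume the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:structure}, and take a partition of $V$ into $\chi\le\hchi$ admissible sets.
Suppose first that $x\le\omega$.
Let $s$ be the number of classes of size at least $(1+\eps)\alpha$, and let $S$ consist of the at most $s$ vertices that~(i) provides for them.
By~(P2),
\[
(1-\eps)n(1-p)^s\le|V\setminus\Gamma(S)|\le\eps\alpha s+(1+\eps)\alpha(\chi-s).
\]
Rearranging gives $(1+\eps)\chi\ge s+(1-\eps)n(1-p)^s/\alpha\ge(1-\eps)\hchi$.
If $x>\omega$, we apply~(ii) to every class, and obtain in the same way
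\[
(1-\eps)n(1-p)^\chi\le\chi\cdot\tO(\alpha)=\tO(\alpha/p).
\]
Hence $q\chi\ge\log x-O(\log\log n)$. Since $\log x\ge\sqrt{\log n}$, this and~\eqref{eq:hchi} give $\chi\ge(1-o(1))\hchi$.
As $\eps$ is arbitrary, the lower bound follows.

We turn to the upper bound.
{\L}uczak~\cite{L1991} proved that whp $\chi(\Gnp)=(1+o(1))np/(2\log(np))$ when $n^{-1}\ll p\ll1$.
Since $\chi_c\le\chi$, this settles the case $p\le n^{-0.6}$ by Lemma~\ref{lem:alpha} and~\eqref{eq:hchi}.
So assume that $p\ge n^{-0.6}$, and set
\begin{equation}\label{def:rmt}
r:=\min\{n/\alpha,\,1/p\},\qquad m:=\Bigl\lfloor(1-\eps)\frac{\alpha\log r}{L}\Bigr\rfloor,\qquad t:=\lfloor r/\omega^2\rfloor .
\end{equation}
Then $r=n^{\Omega(1)}$ and $\Omega(\alpha)\le m\le\alpha$.
The next two lemmas concern the random graph $G'=G_{n',p}$ with $n-(\log n)/p\le n'\le n$, where all parameters are still defined in terms of $n$.
Call a set \emph{safe} if it contains no $(k+1)$-clique, and no $k$-clique that is maximal in $G'$.

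\begin{lemma}[Coloring most of a block]\label{lem:block}
Fix a set $U$ of $mt$ vertices of $G'$.
The least number of vertices of $U$ left uncovered by $t$ safe subsets of $U$ has expectation $\tO(|U|/\sqrt\omega)$.
\end{lemma}

\begin{lemma}[Coloring small sets]\label{lem:small}
Whp every set of at most $\alpha$ vertices of $G'$ is a union of $O(\log^3n)$ safe sets.
\end{lemma}

Let $s$ be the largest integer with $n(1-p)^s\ge r\alpha$.
Then $0\le s\le(\log n)/p$ and $s+r\le f(x)/p$.
We begin as in~\cite{MMP}: fix a set $S$ of $s$ vertices, expose the edges meeting $S$, and color each vertex of $\Gamma(S)\setminus S$ by its first neighbor in $S$.
These $s$ classes lie in neighborhoods, so they are admissible.
Whp the graph induced on $S$ has maximum degree below $\log^2n$, so $S$ itself needs only $o(r)$ further colors.
Also whp the set $R:=V\setminus(S\cup\Gamma(S))$ has size $(1+o(1))r\alpha$.

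The graph $G':=\Gnp-S$ is independent of what has been exposed.
For $2\le j<k$, the expected number of $j$-sets with no common neighbor in $G'$ is at most $n^je^{-(\log^2n)/2}=o(1)$.
So whp every safe set is admissible in $G'$, and hence in $\Gnp$.
Split $R$ into blocks of size $mt$ and a remainder of size less than $mt\le r\alpha/\omega^2$.
By Lemma~\ref{lem:block} and Markov's inequality, whp at most $|R|/m$ safe sets cover all but $r\alpha\omega^{-1/3}$ vertices of $R$.
By Lemma~\ref{lem:small}, the other vertices of $R$ can be covered by $\tO(1+r\omega^{-1/3})=o(r)$ safe sets.
Altogether, whp
\[
\chi_c(\Gnp)\le s+\frac{1+o(1)}{1-\eps}\cdot\frac{rL}{\log r}.
\]
If $x\le1$, then $L=\log r$.
If $x>1$, then $r=1/p$ and $L=\log r+\log x$, so $rL/\log r=r+o(\hchi)$.
In both cases $\chi_c(\Gnp)\le(1+o(1))\hchi/(1-\eps)$.
This proves Theorem~\ref{thm:main} for $p\le n^{-c}$, subject to Lemmas~\ref{lem:Poisson}--\ref{lem:small}.

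\subsection{Deferred proofs}
Besides the usual Chernoff bounds, we use the estimate
\begin{equation}\label{eq:bintail}
\Pr(\Bin(N,p)\ge y)\le(eNp/y)^y\qquad\text{for }y>0,
\end{equation}
and the following consequence of Lemma~\ref{lem:alpha}:
\begin{equation}\label{eq:psismall}
\psi(a)\le(a/\alpha)^k\alpha L\le a^2L/\alpha\qquad\text{for }0\le a\le\alpha .
\end{equation}

\subsubsection{Poisson approximation: Proof of Lemma~\ref{lem:Poisson}}
We first pass to a product space of the kind used in Section~\ref{sec:key}.
Let $\bB$ be a random subset of $U$ that contains each vertex independently with probability $p$.
Call a set $B\subseteq U$ light if $|B|\le\ell$.
The sets $\Gamma(v)\cap U$ with $v\in V_0$ are at most $n$ independent copies of $\bB$, and they are independent of the edges inside $U$.
Our event says that every clique in $\cK$ lies in a light copy, so it is preserved when copies are added.
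Since $\Pr(\Po(n)\ge n)\ge1/3$, we lose at most a factor $3$ by using $\Po(n)$ copies instead.
The error term absorbs this factor, as $|U|\ge\alpha/\log n$.
The numbers $N_B$ of copies equal to $B$ are now independent Poisson variables with means $n\Pr(\bB=B)$.

Let $\Omega$ be the disjoint union of the set of pairs in $U$ and the set of light subsets of $U$.
Put a pair into $\Xi$ if it is an edge, and put a light set $B$ into $\Xi$ if $N_B=0$.
For $K\in\cK$, let $A_K$ consist of the pairs inside $K$ and the light supersets of $K$.
In the notation of Section~\ref{sec:key}, we must bound $\Pr(X=0)$.

Since $|U|p\le\alpha/\omega=o(\ell)$, estimate~\eqref{eq:bintail} gives
\begin{equation}\label{eq:light}
\Pr(|\bB|>\ell\mid\bB\supseteq K)\le e^{-\ell}\qquad\text{whenever }|K|\le k+1.
\end{equation}
It follows that $\pi_{|K|}\le\E I_K\le2\pi_{|K|}$, and so $w(\cK)\le\mu\le2w(\cK)$. Moreover
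\begin{equation}\label{eq:wtotal}
w(\cK)\le\sum_{W\in\cW}\psi(|W|)=\tO(|U|),
\end{equation}
because $|\cW|=\tO(|U|/\alpha)$.
Distinct $K,K'\in\cK$ satisfy $|K\cup K'|\ge k+1$, and $np^{k+1}=o(1)$. Therefore
\[
\Pr(I_{K'}=1\mid I_K=1)=\frac{\E I_{K'}}{\Pr(A_K\cap A_{K'}\subseteq\Xi)}\le3\pi_{|K'|}\,p^{-\binom{|K\cap K'|}{2}}.
\]
If $|K\cap K'|\le1$, then $A_K\cap A_{K'}\not\subseteq\Xi$ only when $N_B\ge1$ for some light $B\supseteq K\cup K'$. Hence
\[
D_K\le d_K+\sum_{B\supseteq K\text{ light}}N_B\,g(B),
\]
where
\[
d_K:=\sum_{\substack{K'\in\cK\setminus\{K\}\\|K\cap K'|\ge2}}3\pi_{|K'|}\,p^{-\binom{|K\cap K'|}{2}}
\qquad\text{and}\qquad
g(B):=3\sum_{W\in\cW}\psi(|B\cap W|).
\]
Take $T:=\log n$. The moment generating function of the Poisson distribution gives
\begin{equation}\label{eq:DK}
\log\E e^{TD_K}\le Td_K+np^{|K|}\,\E\Bigl[\bigl(e^{Tg(\bB)}-1\bigr)\indic{|\bB|\le\ell}\Bigm|\bB\supseteq K\Bigr].
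\end{equation}
We estimate the two terms in turn.

\medskip\noindent
\textbf{Shared edges.}
The sum $\sum_K\pi_{|K|}d_K$ is symmetric in $K$ and $K'$, so at the cost of a factor $2$ we may restrict it to $|K|\le|K'|$.
Then $j:=|K'|$ and $i:=|K\cap K'|$ satisfy $2\le i\le j-1$.
Given $K$, $i$ and $j$, there are $\tO(\alpha^{j-i})$ choices for $K'$, since each vertex of $K$ lies in at most two members of $\cW$.
Put $y:=\alpha p^{j/2}$.
From $\psi(\alpha)\le\alpha L$ we get $y^{j-1}e^{-np^j}=O(\log n)$, and thus
\[
\alpha^{j-i}\pi_j\,p^{-\binom i2}=y^{j-i}e^{-np^j}p^{(j-i)(i-1)/2}\le\max\{1,y^{j-1}\}\,e^{-np^j}\sqrt p=\tO(\sqrt p).
\]
By~\eqref{eq:wtotal}, it follows that $\sum_K\pi_{|K|}d_K=\tO(|U|\sqrt p)=\tO(|U|/\omega)$.

\medskip\noindent
\textbf{Shared neighbors.}
Let $b:=\max_{W\in\cW}|\bB\cap W|$ and $b_0:=\alpha p\log^2n$, so that $\log^2n\le b_0\le\alpha$.
If $b\le b_0$, then~\eqref{eq:psismall} yields
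\[
Tg(\bB)\le3T|\cW|\,\psi(b_0)=\tO(|U|p^k)=\tO(1/\omega).
\]
If $b>b_0$ and $\bB$ is light, then~\eqref{eq:psismall} yields
\[
Tg(\bB)\le3T\cdot\frac{bL}{\alpha}\sum_{W\in\cW}|\bB\cap W|\le\frac{6T\ell L}{\alpha}\,b\le b.
\]
For $y\ge b_0$, estimate~\eqref{eq:bintail} shows that
\[
\Pr(b\ge y\mid\bB\supseteq K)\le|\cW|\,(2e/\log n)^{y/2}\le e^{-2y}.
\]
So the expectation in~\eqref{eq:DK} is at most $\tO(1/\omega)+\sum_{y>b_0}e^{-y}=\tO(1/\omega)$, where $y$ runs over integers.

\medskip
Since $np^{|K|}\le\log^2n$, these two estimates and~\eqref{eq:wtotal} give $\Delta_T=\tO(|U|/\omega)$.
Also $e^{-T}\mu=\tO(|U|/n)$, so Theorem~\ref{thm:Poisson} completes the proof. \qed

\subsubsection{Large admissible sets: Proof of Lemma~\ref{lem:structure}}
For disjoint sets $W$ and $H$, let $\cK(W,H)$ be the family of subsets of $W$ of size $k$ or $k+1$ that have no common neighbor in $H$, and put
\[
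M(W,H):=\binom{n}{|W\setminus\Gamma(H)|}\binom{|\Gamma(H)|}{|W\cap\Gamma(H)|}.
\]
We claim that whp every admissible $W$ with $\alpha\le|W|\le\alpha\log n$ satisfies
\begin{equation}\label{eq:entropy}
w(\cK(W,H))\le\log M(W,H)+\alpha,
\end{equation}
where $H$ is the set of heavy vertices of $W$.

By~(P3) we need only consider $|H|<h$.
Fix such a set $H$ and expose the edges that meet it.
This determines $\cK(W,H)$ and $M(W,H)$ for all $W$ disjoint from $H$.
Consider one such $W$ that has the stated size and violates~\eqref{eq:entropy}.
If $W$ is admissible and $H$ is its set of heavy vertices, then every clique in $\cK(W,H)$ has a light common neighbor in $V_0:=V\setminus(W\cup H)$.
This last event depends only on unexposed edges.
By Lemma~\ref{lem:alpha}, we may apply Lemma~\ref{lem:Poisson} with $U=W$ and $\cW=\{W\}$, which bounds its probability by $e^{-\alpha/2}/M(W,H)$.
The sum of $1/M(W,H)$ over all $W$ is at most $(n+1)^2$, and there are at most $n^h$ choices for $H$.
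Since $\alpha\ge n^c$, the claim follows.
From now on we assume~\eqref{eq:entropy}, (P1) and~(P3).

\medskip\noindent
\textbf{Case 1: $x\le\omega$.}
By~(P1), two vertices have at most $3\omega p\alpha=o(\alpha/h^2)$ common neighbors.
Suppose that $W$ is a counterexample to~(i), and let $a:=\lceil(1+\eps)\alpha\rceil$.
There is an $a$-set $W'\subseteq W$ with $|W'\setminus\Gamma(v)|\ge\eps\alpha/2$ for all $v$.
To see this, start with any $a$-subset of $W$.
If the condition fails for some $v$, exchange neighbors of $v$ for non-neighbors until there are exactly $\lceil\eps\alpha/2\rceil$ of the latter.
Every other vertex then has at most $\eps\alpha/2+o(\alpha)$ neighbors in the resulting set.

Let $H$ be the set of heavy vertices of $W'$.
Write $|W'\setminus\Gamma(H)|=\beta a$ and $|W'\cap\Gamma(v)|=\beta_va$.
Then $\beta_v\le1-\eps/3$, and the bound on common neighbors gives $\sum_{v\in H}\beta_v\le1-\beta+o(1)$.
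For $j\ge2$, the proportion of $j$-subsets of $W'$ with a common neighbor in $H$ is therefore at most
\[
\sum_{v\in H}\beta_v^2\le(1-\eps/3)(1-\beta)+o(1).
\]
Since $\psi(a)\ge(a/\alpha)^2\psi(\alpha)\ge(1+\eps-o(1))aL$, we obtain
\begin{equation}\label{eq:wlower}
w(\cK(W',H))\ge\bigl(\beta+(1-\beta)\eps/3-o(1)\bigr)\psi(a)\ge\bigl(\beta+\eps/3-o(1)\bigr)aL .
\end{equation}
On the other hand, $\log\binom n{\beta a}\le\beta aL+a$.
If $p\le n^{-0.6}$, then all degrees are below $\ell$ by~(P1), so $H$ is empty and the second factor of $M(W',H)$ equals one.
If $p\ge n^{-0.6}$, then~(P1) gives $|\Gamma(H)|\le\omega^2a$, so this factor is at most $(e\omega^2)^a=e^{o(aL)}$.
In both cases $\log M(W',H)+\alpha\le(\beta+o(1))aL$, and~\eqref{eq:wlower} contradicts~\eqref{eq:entropy}.

\medskip\noindent
\textbf{Case 2: $x>\omega$.}
Since $x\le np^2$, we have $p\ge n^{-1/2}$ and hence $L=\Theta(\log n)$.
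Let $a:=\lceil\alpha\sqrt{\log n}\rceil$, and suppose that $W$ is admissible with $|W\setminus\Gamma(v)|\ge a(4h)^k$ for all $v$.
For $Q\subseteq V$, let $W_Q$ be the set of vertices of $W$ adjacent to all of $Q$.
Choose $Q$ maximal subject to
\[
|Q|\le k\qquad\text{and}\qquad|W_Q|\ge a(4h)^{k-|Q|},
\]
noting that the empty set qualifies.
By~(P1) we have $|Q|\le k-1$.
By maximality, each $v\notin Q$ has at most $|W_Q|/(4h)$ neighbors in $W_Q$.
A random choice and the hypergeometric Chernoff bound then give an $a$-set $A\subseteq W_Q$ in which each $v\notin Q$ has at most $a/(2h)$ neighbors.

As in~\cite{FW}, we deal with the vertices of $Q$ by including a non-neighbor of each.
Choose disjoint $a$-sets $A_v\subseteq W\setminus\Gamma(v)$ for $v\in Q$.
Let $W':=A\cup\bigcup_{v\in Q}A_v$, and let $H$ be its set of heavy vertices.
For $j\in\{k,k+1\}$, consider the $\Omega(a^j)$ sets consisting of one vertex from each $A_v$ and $j-|Q|\ge1$ vertices from $A$.
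None of them has a common neighbor in $Q$, and any other vertex is a common neighbor of at most a proportion $1/(2h)$ of them.
So at least half of them belong to $\cK(W',H)$, whence
\[
w(\cK(W',H))=\Omega(\psi(a))=\Omega(a\log^{3/2}n).
\]
Since $\log M(W',H)\le ka\log n$, this contradicts~\eqref{eq:entropy}. \qed

\subsubsection{Second moment: Proof of Lemma~\ref{lem:block}}
We follow Frieze~\cite{Frieze} in combining a weak second moment bound with concentration, and Achlioptas and Naor~\cite{AN} in organizing the second moment by overlap matrices.
Let $u:=|U|=mt$ and $V_0:=V(G')\setminus U$.
By~\eqref{def:rmt} we have $up\le\alpha/\omega^2$ and $up^k\le np^k/\omega^2\le1/\omega$, as required in Lemma~\ref{lem:Poisson}.

Consider subsets of $U$ that contain no $(k+1)$-clique, and in which every $k$-clique has a common neighbor in $V_0$.
Such sets are safe. Let $Z$ be the least number of vertices of $U$ left uncovered by $t$ of them.
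Order $U$, and assign to each of its vertices the pairs joining it to $V_0$ and to earlier vertices of $U$.
Changing one of these $u$ independent groups changes $Z$ by at most one, since it does not affect the sets that avoid the corresponding vertex.
The bounded differences inequality~\cite[Corollary~2.27]{JLR} gives $\Pr(Z=0)\le\exp\{-(\E Z)^2/(2u)\}$.
It therefore suffices to prove that
\begin{equation}\label{eq:Zzero}
\Pr(Z=0)\ge\exp\{-\tO(u/\omega)\}.
\end{equation}

Let $\sigma$ be an ordered partition of $U$ into $t$ classes of size $m$.
Call $\sigma$ \emph{good} if no class contains a $(k+1)$-clique, and every $k$-clique inside a class has a light common neighbor in $V_0$.
Let $Y$ be the number of good partitions, so that $Y>0$ implies $Z=0$. Put
\[
\psi_0(a):=\binom ak\pi_k+\binom a{k+1}\pi_{k+1}\le\psi(a)
\qquad\text{and}\qquad
w_0:=t\psi_0(m)\le uL.
\]
Let $\Sigma$ be the sum of $p^{\binom{|K|}2}$ over those sets $K$ inside a class of $\sigma$ that either have size $k+1$, or have size $k$ and no light common neighbor in $V_0$.
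Given the edges between $U$ and $V_0$, Harris's inequality shows that $\sigma$ is good with probability at least $e^{-(1+2p)\Sigma}$.
By~\eqref{eq:light} and $(n-|V_0|)p^k=O(1/\omega)$, a $k$-set has no light common neighbor with probability at most
\[
\exp\bigl\{-|V_0|p^k(1-e^{-\ell})\bigr\}=(1+O(1/\omega))\,e^{-np^k}.
\]
Together with $np^{k+1}=\tO(p)$, this gives $\E\Sigma\le(1+O(1/\omega))w_0$. So by Jensen's inequality
\begin{equation}\label{eq:first}
\Pr(\sigma\text{ is good})\ge\exp\{-w_0-\tO(u/\omega)\}.
\end{equation}

For two partitions $\sigma$ and $\tau$, let $a_{ij}$ be the number of vertices in both the $i$th class of $\sigma$ and the $j$th class of $\tau$.
The sets of size $k$ or $k+1$ that lie in a class of at least one of the two partitions have total weight $2w_0-\sum_{i,j}\psi_0(a_{ij})$.
Lemma~\ref{lem:Poisson}, applied to this family, bounds the probability that both partitions are good.
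With~\eqref{eq:first} we obtain
\begin{equation}\label{eq:second}
\frac{\E Y^2}{(\E Y)^2}\le e^{\tO(u/\omega)}\cdot\E_{\sigma,\tau}\exp\Bigl\{\sum_{i,j}\psi_0(a_{ij})\Bigr\},
\end{equation}
where $\sigma$ and $\tau$ are independent and uniform.

Each possible matrix $(a_{ij})$ has probability proportional to $\prod_{i,j}1/a_{ij}!$.
So its entries are distributed as independent copies of $\xi\sim\Po(m/t)$, conditioned on all row and column sums being $m$.
Given the row sums, the column sums of such a Poisson matrix are multinomial.
The conditioning event thus has probability
\[
\frac{\Pr(\Po(m)=m)^{2t}}{\Pr(\Po(u)=u)}\ge n^{-2t}\ge e^{-u/\omega}.
\]
Hence the last expectation in~\eqref{eq:second} is at most $e^{u/\omega}\bigl(\E[e^{\psi_0(\xi)}\indic{\xi\le m}]\bigr)^{t^2}$.
For $a\le m/\omega$, estimate~\eqref{eq:psismall} gives $\psi_0(a)\le aL/\omega$.
For $m/\omega<a\le m$, it gives $\psi_0(a)\le(1-\eps)a\log r$, and therefore
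\[
\Pr(\xi=a)\,e^{\psi_0(a)}\le\Bigl(\frac{em}{ta}\,r^{1-\eps}\Bigr)^a\le\bigl(2e\omega^3r^{-\eps}\bigr)^a\le e^{-a}.
\]
Consequently
\[
t^2\log\E\bigl[e^{\psi_0(\xi)}\indic{\xi\le m}\bigr]\le t^2\Bigl(\frac mt\bigl(e^{L/\omega}-1\bigr)+2e^{-m/\omega}\Bigr)=\tO(u/\omega).
\]
Now~\eqref{eq:Zzero} follows from~\eqref{eq:second} and $\Pr(Y>0)\ge(\E Y)^2/\E Y^2$. \qed

\subsubsection{Leftover vertices: Proof of Lemma~\ref{lem:small}}
We show that whp every set $Z$ of size $1\le z\le\alpha$ has a safe subset of size $\Omega(z/\log^2n)$.
Removing such subsets repeatedly then proves the lemma.
The argument uses maximal edge-disjoint families, in the manner of~\cite{ET,K1995}.

Call $K\subseteq Z$ \emph{bad} if it is a $(k+1)$-clique, or a $k$-clique with no common neighbor in $V(G')\setminus Z$.
Call a family $\cF$ of subsets of $Z$ of size $k$ or $k+1$ \emph{sparse} if any two members share at most one vertex, and each vertex lies in at most $D:=\lceil\log^3n\rceil$ members.
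Suppose that a sparse family $\cF$ has $N$ members of size $k$.
By~\eqref{eq:Janson}, a given vertex outside $Z$ is a common neighbor of none of these with probability at most $\exp\{-Np^k+NkDp^{2k-1}\}$.
The $n'-z$ outside vertices behave independently, and both $(n-n'+z)p^k$ and $Dnp^{2k-1}$ tend to zero.
So all members of $\cF$ are bad with probability at most $\prod_{K\in\cF}2\pi_{|K|}$.

Let $y:=\lceil z\log^2n\rceil$.
By~\eqref{eq:psismall}, the expected number of sparse families of $y$ bad subsets of $Z$ is at most
\[
(2\psi(z))^y/y!\le(2ezL/y)^y\le e^{-y}.
\]
Since $\sum_{z\ge1}n^ze^{-z\log^2n}=o(1)$, whp no $Z$ has such a family.

Now take a maximal sparse family $\cF$ of bad subsets of $Z$, so that $|\cF|<y$.
At most $(k+1)y/D\le z/2$ vertices lie in $D$ members of $\cF$; delete them.
The members of $\cF$ contain $O(z\log^2n)$ pairs in total.
By Tur\'an's theorem, some set of $\Omega(z/\log^2n)$ remaining vertices contains none of these pairs.
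A bad subset of this set could be added to $\cF$, so there is none, and the set is safe. \qed

\section{Dense asymptotics: Proof of Theorem~\ref{thm:main} for $p=n^{-o(1)}$}\label{sec:dense}
By passing to subsequences, it remains to treat $p=n^{-o(1)}$, where either $p\to0$ or $p$ is bounded away from $0$ and $1$.
Fix a small $\eps>0$. Let $q:=-\log(1-p)$ as before and $\kappa:=\log_{1/p}n$, so that $1\ll\kappa=O(\log n)$.
We first locate $\alpha$, using
\begin{equation}\label{eq:terms}
\frac{\varphi(m)}{m}=\sum_{j\ge2}\frac{(mp^{j/2})^{j-1}e^{-np^j}}{j!}.
\end{equation}
For $m=n^{1/2-\eps}$ this sum is $o(1)$, because $np^j\ge n^\eps$ for $j\le(1-\eps)\kappa$, and $mp^{j/2}\le n^{-\eps/2}$ for larger $j$.
For $m=n^{1/2+\eps}$ the term $j=\lceil\kappa\rceil$ alone exceeds $\log n$.
Hence $\alpha=n^{1/2+o(1)}$, and the first identity in~\eqref{eq:hchi} gives $\hchi=(\frac12+o(1))(\log n)/q$.

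Fernandez and Warnke~\cite[Theorem~1.2]{FW} proved that whp $\chi_c(\Gnp)=(\frac12+o(1))(\log n)/p$ for $n^{-o(1)}\le p\ll1$.
So we may assume that $p$ is bounded away from $0$ and $1$.
Here the approach of~\cite{MMP,AK,DZ,FW} suffices, and we give the details in order to cover $p<1/2$ as well.

For the upper bound, fix a set $S$ of $\lceil(\frac12+\eps)(\log n)/q\rceil$ vertices, and color $\Gamma(S)\setminus S$ with $|S|$ colors as in Section~\ref{sec:sparse}.
Whp the set $R:=V\setminus(S\cup\Gamma(S))$ has at most $2n^{1/2-\eps}$ vertices.
By the first moment method, whp neither $R$ nor $S$ contains a clique of size $\lceil(1-\eps)\kappa\rceil$, while every smaller set of vertices has a common neighbor.
Thus $R$ and $S$ are admissible, and $|S|+2$ colors suffice.

For the lower bound we redefine $k:=\lceil(1+\eps)\kappa\rceil$, and set $a:=\lceil n^{1/2+\eps}\rceil$ and $p':=p^{1-\eps/4}$.
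Choose a constant $\gamma>0$ such that $\Pr(\Bin(a,p)\ge(1-\gamma)a)\le p^{0.9a}$.
Since $\binom na\le n^{a/2}$, Chernoff and union bounds show that whp the following hold.
\begin{enumerate}[label=(D\arabic*)]
\item Every set $S$ with $|S|\le(\frac12-3\eps)(\log n)/q$ satisfies $|V\setminus\Gamma(S)|\ge\frac12n^{1/2+3\eps}$.
\item For every $a$-set $A$, at most $\log^2n$ vertices outside $A$ have $p'a$ or more neighbors in $A$, and at most $0.6\kappa$ of them have $(1-\gamma)a$ or more.
\end{enumerate}
Given disjoint $a$-sets $A_0,\dots,A_d$ with $d\le0.6\kappa$ and union $U$, let $\cT$ be the family of $k$-sets with one vertex in each of $A_1,\dots,A_d$ and the others in $A_0$.
Let $\cT'$ consist of the members of $\cT$ with no common neighbor outside $U$. We claim that whp
\begin{enumerate}[label=(D\arabic*),start=3]
\item for every such choice with $|\cT'|\ge|\cT|/2$, some member of $\cT'$ is a clique.
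\end{enumerate}
To see this, expose the edges leaving $U$, and count the cliques in $\cT'$.
Two random members of $\cT$ share at least $i$ vertices with probability at most $(k^2/a)^i$, so in the notation of~\eqref{eq:Janson}
\[
\frac{\mu+\Delta}{\mu^2}\le4\sum_{i=2}^k\Bigl(\frac{k^2p^{-(i-1)/2}}{a}\Bigr)^i=O(k^4/a^2).
\]
In the last step we used that every base is at most $n^{-\eps/3}$, so each term with $i\ge9/\eps$ is at most $n^{-3}$.
The failure probability $\exp\{-\Omega(a^2/k^4)\}$ given by~\eqref{eq:Janson} is small enough for a union bound over the at most $n^{ka}$ choices.

Assume (D1)--(D3), and consider a coloring with at most $(\frac12-3\eps)(\log n)/q$ colors.
By~(D1), some class $W$ satisfies $|W\setminus\Gamma(v)|\ge n^{1/2+2\eps}$ for all $v$.
Take any $a$-set $A_0\subseteq W$, and let $v_1,\dots,v_d$ be the vertices outside $A_0$ with at least $(1-\gamma)a$ neighbors in it.
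Choose $a$-sets $A_i\subseteq W\setminus\Gamma(v_i)$ such that $A_0,\dots,A_d$ are disjoint.
No $v_i$ is a common neighbor of a member of $\cT$.
By~(D2), the proportion of $\cT$ outside $\cT'$ is therefore at most
\[
n(p')^k+k(\log^2n)(1-\gamma)^{0.4\kappa}=o(1).
\]
By~(D3), the class $W$ is not admissible. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion and open questions}\label{sec:conclusion}
Theorem~\ref{thm:main} determines the first-order behavior of $\chi_c(\Gnp)$ whenever the average degree grows and $p$ stays away from one.
Several finer questions remain.
\begin{itemize}
\item \textbf{Fluctuations.}
For $p=1/2$ the second-order term has order $\log\log n$ by~\cite{DZ}.
In the range of Corollary~\ref{cor:explicit}(c), our proof describes the color classes only up to polylogarithmic factors, which is too coarse to locate $\chi_c(\Gnp)$ within $o(1/p)$.
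\begin{quest}
For $p=n^{-\rho}$, what is the second-order term of $\chi_c(\Gnp)$, and how large are its fluctuations?
\end{quest}
\item \textbf{Algorithms.}
The proof of Lemma~\ref{lem:block} does not construct a coloring.
\begin{quest}
For which $p$ can a clique coloring of $\Gnp$ with $(1+o(1))\hchi$ colors be found whp in polynomial time?
\end{quest}
\item \textbf{Very dense graphs.}
We have not considered $p\to1$, and it would be interesting to know how far into that range the formula of Theorem~\ref{thm:main} extends.
\end{itemize}

{\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AN}
D.~Achlioptas and A.~Naor.
The two possible values of the chromatic number of a random graph.
\emph{Annals of Mathematics} \textbf{162} (2005), 1335--1351.

\bibitem{AK}
N.~Alon and M.~Krivelevich.
Clique coloring of dense random graphs.
\emph{Journal of Graph Theory} \textbf{88} (2018), 428--433.

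\bibitem{BGGPS}
G.~Bacs\'o, S.~Gravier, A.~Gy\'arf\'as, M.~Preissmann, and A.~Seb\H{o}.
Coloring the maximal cliques of graphs.
\emph{SIAM Journal on Discrete Mathematics} \textbf{17} (2004), 361--376.

\bibitem{BWZ}
T.~Bohman, L.~Warnke, and E.~Zhu.
Two-point concentration of the domination number of random graphs.
arXiv preprint (2024).

\bibitem{B1988}
B.~Bollob\'as.
The chromatic number of random graphs.
\emph{Combinatorica} \textbf{8} (1988), 49--55.

\bibitem{DZ}
Yu.~Demidovich and M.~Zhukovskii.
Tight asymptotics of clique-chromatic numbers of dense random graphs.
\emph{Journal of Graph Theory} \textbf{103} (2023), 451--461.

\bibitem{DSSW}
D.~Duffus, B.~Sands, N.~Sauer, and R.E.~Woodrow.
Two-colouring all two-element maximal antichains.
\emph{Journal of Combinatorial Theory, Series A} \textbf{57} (1991), 109--116.

\bibitem{ET}
P.~Erd\H{o}s and P.~Tetali.
Representations of integers as the sum of $k$ terms.
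\emph{Random Structures \& Algorithms} \textbf{1} (1990), 245--261.

\bibitem{FW}
M.~Fernandez~V and L.~Warnke.
The clique chromatic number of sparse random graphs.
\texttt{arXiv:2403.03013} (2024, revised 2025).

\bibitem{Frieze}
A.M.~Frieze.
On the independence number of random graphs.
\emph{Discrete Mathematics} \textbf{81} (1990), 171--175.

\bibitem{Harris}
T.E.~Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proceedings of the Cambridge Philosophical Society} \textbf{56} (1960), 13--20.

\bibitem{J1990}
S.~Janson.
Poisson approximation for large deviations.
\emph{Random Structures \& Algorithms} \textbf{1} (1990), 221--229.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley-Interscience, New York (2000).

\bibitem{JMRS}
G.~Joret, P.~Micek, B.~Reed, and M.~Smid.
Tight bounds on the clique chromatic number.
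\emph{Electronic Journal of Combinatorics} \textbf{28} (2021), Paper 3.51.

\bibitem{K1995}
M.~Krivelevich.
Bounding Ramsey numbers through large deviation inequalities.
\emph{Random Structures \& Algorithms} \textbf{7} (1995), 145--155.

\bibitem{LMW}
L.~Lichev, D.~Mitsche, and L.~Warnke.
The jump of the clique chromatic number of random graphs.
\emph{Random Structures \& Algorithms} \textbf{62} (2023), 1016--1034.

\bibitem{L1991}
T.~{\L}uczak.
The chromatic number of random graphs.
\emph{Combinatorica} \textbf{11} (1991), 45--54.

\bibitem{MMP}
C.~McDiarmid, D.~Mitsche, and P.~Pra{\l}at.
Clique coloring of binomial random graphs.
\emph{Random Structures \& Algorithms} \textbf{54} (2019), 589--614.

\end{thebibliography}
}

\appendix
\section{Appendix: Proofs of Lemmas~\ref{lem:alpha} and~\ref{lem:typical} and Corollary~\ref{cor:explicit}}
We use the notation and assumptions of Section~\ref{sec:sparse}.

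\begin{proof}[Proof of Lemma~\ref{lem:alpha}]
At $m=1/p$ the sum~\eqref{eq:terms} is less than $1<\log(np)$. Hence $\alpha\ge1/p$ and $L\le\log n$.
At $m=\alpha$ the sum equals $L$.
Since $np^{k+1}=o(1)$, its term $j=k+1$ gives $(\alpha p^{(k+1)/2})^k=O(\log n)$, and so $\alpha\le p^{-(k+1)/2}\log n$.
For $j\ge k+2$ we thus have $\alpha p^{j/2}\le\sqrt p\log n$, and each term with $j<k$ is at most $n^ke^{-\log^2n}$.
All of these terms together contribute $o(1)$, so
\[
L-o(1)\le\psi(\alpha)/\alpha\le L.
\]

Suppose that $np^2=O(1)$, which includes the case $p\le n^{-0.6}$.
Then $k=2$. The term $j=2$ gives $\alpha p=O(\log n)$, so the term $j=3$ is $o(1)$.
Thus $\alpha pe^{-np^2}/2=\log(np)-\log(\alpha p)+o(1)$, which yields
\begin{equation}\label{eq:alpha2}
\alpha=(2+o(1))e^{np^2}\log(np)/p\qquad\text{and}\qquad L=(1+o(1))\log(np).
\end{equation}
Suppose finally that $p\ge n^{-0.6}$, and let $j\le k+1$ be minimal with $np^j\le1$.
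Then $p^{-j}\le n/p\le n^{1.6}$, and the $j$th term gives $\alpha=O(p^{-j/2}\log n)=O(n^{0.8}\log n)$. Hence $L=\Theta(\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
By the Chernoff bound, (P1) fails for a given set with probability $e^{-\Omega(\log^2n)}$, and there are $n^{O(1)}$ sets.

For~(P2), note that $1\le\hchi\le n/\alpha=o(n)$, and that~\eqref{eq:hchi} implies $n(1-p)^{\hchi}=\Omega(\alpha\hchi/\log n)$.
The number of vertices outside $S\cup\Gamma(S)$ has distribution $\Bin(n-|S|,(1-p)^{|S|})$.
So a given $S$ fails with probability $\exp\{-\Omega(\alpha\hchi/\log n)\}$, and there are at most $(n+1)^{\hchi}$ sets $S$.

For~(P3), estimate~\eqref{eq:bintail} shows that the vertices outside a given set are heavy independently, each with probability at most $(ep\log^4n)^\ell\le e^{-\ell}$.
So~(P3) fails with probability at most $(n+1)^{\alpha\log n+h}e^{-\ell h}=o(1)$.
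\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
By Theorem~\ref{thm:main} and~\eqref{eq:hchi}, it suffices to estimate $\alpha$.
Part~(a) follows from~\eqref{eq:alpha2}, since $x\to0$ there.
In~(b), all terms of~\eqref{eq:terms} other than $j=3$ contribute $o(1)$ at $m=\alpha$.
So $\alpha^2p^3/6=(1+o(1))\log(np^{3/2})$, and again $x\to0$.

In general, Lemma~\ref{lem:alpha} shows that
\[
\alpha=n^{o(1)}\min\bigl\{p^{-k/2}e^{np^k/(k-1)},\ p^{-(k+1)/2}\bigr\}.
\]
This gives~(c), where $k=\lceil1/\rho\rceil$ and $np^k\to0$. It also gives~(d), where $k=j$.

In~(e) we have $k=3$ and $\alpha=n^{2/3+o(1)}$.
The term $j=3$ of~\eqref{eq:terms} is then $n^{1/3-\lambda+o(1)}=o(1)$, so $\alpha^3p^6/24=(\frac13+o(1))\log n$.
Therefore $x=(\lambda/2+o(1))(\log n)^{2/3}$ and $f(x)=(\frac23+o(1))\log\log n$.
\end{proof}

\end{document}
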